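\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}

\begin{document}

\begin{center}
{\large\bf THE EXACT ZERO-RATE ERROR EXPONENT \\
FOR BSC WITH NOISY FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\begin{quotation} \normalsize A nonexponential number of messages is
sent by a block code over a binary symmetric channel. Each output
returns to the transmitter, uncoded, through a second binary symmetric
channel. The best decoding error exponent of this system is found for
all values of the two crossover probabilities. It is the smaller of two
explicit functions, one of which is the exact exponent for three
messages. In particular, every feedback channel of positive capacity
improves the no-feedback exponent, any noise in the feedback channel
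lowers Berlekamp's noiseless-feedback exponent, and that loss vanishes
together with the noise.
\end{quotation}}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main results}
\end{center}

We study the model of Burnashev and Yamamoto \cite{BY08}. The forward
channel is ${\rm BSC}(p)$, $0<p<1/2$, and the passive feedback channel
is ${\rm BSC}(p_1)$, $0\le p_1\le 1/2$. Put $q=1-p$, $q_1=1-p_1$ and
$z=q/p$. If the symbol $x_t$ is sent at moment $t$, then the receiver
gets $y_t=x_t\oplus\xi_t$, and before moment $t+1$ the transmitter gets
$y_t\oplus\eta_t$. All noise symbols are independent, with
$\bP(\xi_t=1)=p$ and $\bP(\eta_t=1)=p_1$. Since the transmitter knows
$x_t$, its observation is equivalent to
$$
u_t=\xi_t\oplus\eta_t\,.
$$
A transmission method of length $n$ for equiprobable messages
$i=1,\ldots,M$ consists of coding functions
$x_t=\varphi_t(i,u_1,\ldots,u_{t-1})$ and a decision $\hat\theta(\by)$,
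where $\by=(y_1,\ldots,y_n)$. Let $P_{\rm e}(M,n)$ be the least average
error probability of such methods. Randomization cannot reduce it. We
are interested in
\begin{equation}\label{defF}
F(p,p_1)=\limsup_{n\to\infty}\frac1n\ln\frac1{P_{\rm e}(M_n,n)}\,,
\qquad M_n\to\infty,\quad \ln M_n=o(n).
\end{equation}
The same upper limit is denoted by $F_M(p,p_1)$ when $M_n=M$ is fixed,
and by $F(R,p,p_1)$ when $M_n=\lceil e^{Rn}\rceil$.

The two extreme cases are classical. Without feedback \cite{SGB} and
with noiseless feedback \cite{Ber} (see also \cite{Bur22}) the
exponents are, respectively,
\begin{equation}\label{ends}
\begin{gathered}
F(p,1/2)=E(p)=\frac14\ln\frac1{4pq}\,,\\
F(p,0)=F(p)=-\ln\left(p^{1/3}q^{2/3}+p^{2/3}q^{1/3}\right).
\end{gathered}
\end{equation}

Between these cases only bounds were available. The main theorem of
\cite{BY08} is a lower bound for $F(p,p_1)$ that exceeds $E(p)$ when
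$p_1$ lies below a certain threshold. In \cite{BY10} a result of this
kind was obtained for positive rates as well. Both papers change the
code at one switching moment. Their thresholds are below $0.14$, and
their zero-rate bounds never exceed $8E(p)/7$, whereas $F(p)/E(p)$ lies
between $4/3$ and $16/9$. For the Gaussian channel the method was
applied in \cite{XK} and strengthened in \cite{BY12,BY14}. In
\cite{BY12} a gain was proved there for every finite feedback noise.

Two further statements about the BSC were announced without proof. The
first is that $F(p)$ can be approached for small $p_1$ by using many
switching moments \cite[\S\,1]{BY08}. The second is that no threshold
on $p_1$ is needed \cite[Remark 2]{BY12}. In the opposite direction,
besides the obvious inequality $F(p,p_1)\le F(p)$, there is an upper
bound of Kim, Lapidoth and Weissman \cite{KLW}. It holds even for
active feedback and is useful when the feedback is very noisy.

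Here we find $F(p,p_1)$ exactly. Let $r=pq_1+qp_1=\bP(u_t=1)$, and
define
\begin{equation}\label{defG}
\begin{gathered}
S(s)=\sqrt{(1-r)(qq_1+pp_1s)}+\sqrt{r(qp_1+pq_1s)}\,,\\
G_3=\frac13\max_{s>0}\,\ln\frac{s}{(q+ps)S^2(s)}\,,\qquad
G_\infty=\max_{s>0}\,\ln\frac{s^{1/4}}{S(s)}\,,\\
G=\min\{G_3,G_\infty\}.
\end{gathered}
\end{equation}

\medskip

{T h e o r e m \,1}. {\it Let $0<p<1/2$ and $0<p_1\le1/2$. For every
sequence $M_n\to\infty$ with $\ln M_n=o(n)$, the upper limit in
{\rm (\ref{defF})} is a limit, and}
\begin{equation}\label{main}
F(p,p_1)=\lim_{R\downarrow0}F(R,p,p_1)=\min\{G_3,G_\infty\}.
\end{equation}

\medskip

We deduce Theorem 1 from the following bounds for a fixed number of
messages.

\medskip

{T h e o r e m \,2}. {\it Let $0<p<1/2$, $0<p_1\le1/2$ and $M\ge3$, and
let $M'$ be the largest odd number not exceeding $M$. Then
\begin{equation}\label{low}
F_M(p,p_1)\ge G+\frac{3(G_3-G)}{M'}\,,
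\end{equation}
\begin{equation}\label{up}
F_M(p,p_1)\le\min\left\{G_3,\left(1+\frac1{M'}\right)G_\infty\right\}.
\end{equation}
In particular, $F_3(p,p_1)=F_4(p,p_1)=G_3$. If $G_3\le G_\infty$, then
$F_M(p,p_1)=G_3$ for all $M\ge3$.}

\medskip

Formula (\ref{main}) agrees with (\ref{ends}). For $p_1=1/2$ we have
$S(s)=\sqrt{q+ps}$, and both maxima are attained at $s=z$. This gives
$G_\infty=E(p)$ and $G_3=4E(p)/3$. For $p_1=0$ we have
$S(s)=q+p\sqrt s$. This gives $G_3=F(p)$, attained at $s=z^{4/3}$, and
$G_\infty=2E(p)>F(p)$, attained at $s=z^2$. So both terms in
(\ref{main}) are needed.

\medskip

{C o r o l l a r y}. {\it The function $F(p,p_1)$ is continuous in
$p_1\in[0,1/2]$, and
\begin{equation}\label{strict}
E(p)<F(p,p_1)<F(p),\qquad 0<p_1<1/2\,.
\end{equation}
For each such $p_1$, feedback also improves the reliability function at
all sufficiently small positive rates.}

\medskip

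{E x a m p l e\, 1}. Let $p=(1-\varepsilon)/2$, $\varepsilon\to0$, with
$p_1$ fixed. Then
$2\ln S(e^\lambda)=p\lambda+\sigma^2\lambda^2/2+O(\lambda^3)$, where
$\sigma^2\to(1+4p_1q_1)/8$. The maxima in (\ref{defG}) are attained at
$\ln s=O(\varepsilon)$, and we obtain
$$
\lim_{p\to1/2}\frac{F(p,p_1)}{E(p)}=
\min\left\{\frac{16}{9+12p_1q_1}\,,\ \frac{2}{1+4p_1q_1}\right\}.
$$
The first term is the smaller one when $p_1q_1<1/20$. In this limit the
gain of \cite{BY08} over $E(p)$ is $14\%$ at $p_1=0$ and disappears at
$p_1\approx0.067$. The true gain is $60\%$ at $p_1\approx0.067$, and it
falls to $14\%$ only at $p_1=1/4$.

\medskip

{E x a m p l e\, 2}. Let $p$ be fixed. Expanding (\ref{defG}) near the
nondegenerate maxima $s=z^{4/3}$ and $s=z$ found above, we get
$$
\begin{gathered}
F(p,p_1)=F(p)-\frac{p_1}{3}\left(z^{1/3}-z^{-1/3}\right)^2+O(p_1^2),
\qquad p_1\to0,\\
F(p,p_1)=E(p)+\frac{(q-p)^2(q_1-p_1)^2}{8}+O\left((q_1-p_1)^4\right),
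\qquad p_1\to1/2\,.
\end{gathered}
$$

\medskip

We explain the idea of the proof. In our method the transmitter and the
receiver do not try to agree on a list of probable messages. The
transmitter keeps a {\it state}, which consists of its message and a
coarse record of its observations. The error probability is governed by
the least distinguishable pair of states with different messages. By
the minimax theorem it is enough to handle a known probability
distribution on such pairs, that is, a weighted graph. A coding
function is a cut of this graph, and we choose a maximum cut. At every
vertex the cut edges then weigh at least as much as the uncut ones.

This property leaves two worst cases. One is the triangle, where $2/3$
of the edges are cut, and it gives $G_3$. The other is a large complete
graph, where about half of the edges are cut, and it gives $G_\infty$.
The same two configurations yield the upper bound for an arbitrary
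method.

Besides the minimax theorem, the standard tools used are the method of
types \cite{CK}, concatenation \cite{For}, change of measure, and
Plotkin's averaging over pairs of messages, as in \cite{SGB}. Maximum
likelihood decoding that averages over the unknown observations of the
transmitter was used earlier in \cite{BY12}.

\medskip

{\it Remark} 1. The number of states in our method does not depend on
$n$, but it is enormous, so the method is not a practical one. Active
feedback and the exact exponent for $R>0$ are not treated here.

\medskip

In \S\,2 the functions (\ref{defG}) are expressed through divergences.
The bound (\ref{low}) is proved in \S\,3, and the bound (\ref{up}) in
\S\,4. Theorem 1 and the corollary are derived in \S\,5. Three
auxiliary lemmas are proved in the Appendix.

\medskip

\begin{center}
{\large\bf \S\,2. Another form of the functions $G_3$ and $G_\infty$}
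\end{center}

From now on $p_1>0$. The pairs $(\xi_t,u_t)$ are independent and have
the strictly positive distribution
$$
P(0,0)=qq_1,\quad P(0,1)=qp_1,\quad P(1,0)=pp_1,\quad P(1,1)=pq_1 .
$$
For any distribution $Q$ of a pair $(\xi,u)\in\{0,1\}^2$ put
$$
\alpha(Q)=Q(\xi=1),\qquad \beta(Q)=Q(u=1),\qquad
D(Q)=\sum_{\xi,u}Q(\xi,u)\ln\frac{Q(\xi,u)}{P(\xi,u)}\,.
$$
The divergences of the two marginals are
$$
d(\alpha)=\alpha\ln\frac\alpha p+(1-\alpha)\ln\frac{1-\alpha}{q}\,,
\qquad
d_1(\beta)=\beta\ln\frac\beta r+(1-\beta)\ln\frac{1-\beta}{1-r}\,.
$$
Passing to a marginal does not increase divergence, so
\begin{equation}\label{marg}
d(\alpha(Q))\le D(Q),\qquad d_1(\beta(Q))\le D(Q).
\end{equation}
Finally, let
\begin{equation}\label{defpsi}
\psi(\alpha)=\min_{Q:\ \alpha(Q)=\alpha}
\left\{D(Q)+d_1(\beta(Q))\right\},\qquad 0\le\alpha\le1 .
\end{equation}
The next lemma is proved in the Appendix.

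\medskip

{L e m m a \,1}. 1) {\it We have}
\begin{equation}\label{dual}
2G_\infty=\psi(1/2),\qquad
3G_3=\min_{\alpha}\left\{\psi(\alpha)+d(1-\alpha)\right\}.
\end{equation}

2) {\it Put $A=3G_3-2G$ and $B=4G-3G_3$. Then $A\ge B\ge0$, and for all
$\alpha\in[0,1]$}
\begin{equation}\label{corners}
\begin{aligned}
d(\alpha)+d(1-\alpha)&\ge2A,\\
\psi(\alpha)+d(1-\alpha)&\ge2A+B,\\
\psi(\alpha)+\psi(1-\alpha)&\ge2A+2B.
\end{aligned}
\end{equation}

\medskip

We also need the following count. A binary function on $M$ messages
separates at most $\lfloor M^2/4\rfloor$ unordered pairs, with equality
for a partition into parts of sizes $\lfloor M/2\rfloor$ and
$\lceil M/2\rceil$. The corresponding fraction of pairs is
\begin{equation}\label{plotkin}
\omega_M=\lfloor M^2/4\rfloor\Big/\binom M2=\frac12+\frac1{2M'}\,.
\end{equation}
The right-hand side of (\ref{low}) equals
$$
\Gamma_M=B+(A-B)\omega_M .
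$$

\medskip

\begin{center}
{\large\bf \S\,3. Transmission method. Proof of the bound (\ref{low})}
\end{center}

For given coding functions let $P_i(\by)$ be the distribution of the
output block under message $i$, and let
$$
\rho_{ij}=\sum_{\by}\sqrt{P_i(\by)P_j(\by)}\,.
$$
Under maximum likelihood decoding, the error probability for message
$i$ is at most $\sum_{j\ne i}\rho_{ij}$. Therefore (\ref{low}) follows
from the next statement.

\medskip

{P r o p o s i t i o n}. {\it For any $M\ge3$, any $\varepsilon>0$ and
all sufficiently large $n$, there are coding functions of length $n$
such that $\rho_{ij}\le e^{-n(\Gamma_M-\varepsilon)}$ for all
$i\ne j$.}

\medskip

Fix $\delta>0$ and a number of phases $T$. Partition $[0,1]$ into
finitely many intervals, called {\it cells}, on each of which $d_1$
varies by at most $\delta$. Let ${\cal V}$ be the set of cells. In this
section $t$ is the number of a phase. Define finite sets of
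{\it states} ${\cal S}_t$ and {\it rules} ${\cal X}_t$ by
$$
{\cal S}_0=\{1,\ldots,M\},\qquad
{\cal X}_t=\{0,1\}^{{\cal S}_{t-1}},\qquad
{\cal S}_t={\cal S}_{t-1}\times{\cal V}^{{\cal X}_t},\qquad
t=1,\ldots,T.
$$
Thus a rule is any binary function of the previous state, and a new
state consists of the previous state and one cell for each rule. A
final state $a\in{\cal S}_T$ determines its predecessors
$a_t\in{\cal S}_t$, including the message $a_0$. The cell that $a_t$
assigns to the rule $f\in{\cal X}_t$ is denoted by $v_{t,f}(a)$.

{\bf Transmission}. Let $\mu_t$ be a probability distribution on
${\cal X}_t$, $t=1,\ldots,T$. These distributions are chosen below. Put
$N=\sum_t|{\cal X}_t|$ and $L=\lfloor(n-N)/T\rfloor$. Phase $t$
consists of one segment for each rule $f\in{\cal X}_t$, and that
segment has length $\lfloor L\mu_t(f)\rfloor+1$.

The initial state $a_0$ of the transmitter is its message. On the
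segment $(t,f)$ it repeats the symbol $f(a_{t-1})$ and records the cell
that contains the fraction of ones among its observations $u$ on this
segment. At the end of phase $t$ it appends the recorded cells to
$a_{t-1}$, which gives $a_t$. All segments together take at most $n$
moments. At the remaining moments zeros are sent. Those moments do not
affect $\rho_{ij}$, and we ignore them.

It is essential that the sets ${\cal S}_t$ and ${\cal X}_t$ depend
neither on $n$ nor on $\mu=(\mu_1,\ldots,\mu_T)$.

{\bf Evaluation of $\rho_{ij}$}. For cells $v,v'$ with closures
$\bar v,\bar v'$ put $d_1(v)=\min_{\beta\in\bar v}d_1(\beta)$ and
\begin{equation}\label{defc}
\begin{gathered}
2c_0(v,v')=d_1(v)+d_1(v'),\\
2c_1(v,v')=\min\left\{D(Q)+D(Q'):\ \beta(Q)\in\bar v,\
\beta(Q')\in\bar v',\ \alpha(Q)+\alpha(Q')=1\right\}.
\end{gathered}
\end{equation}
Both functions are finite, nonnegative and symmetric. Suppose that a
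symbol $x$ is repeated $\ell\ge1$ times. Let $W_\ell(\by,v|x)$ be the
probability that the output is $\by\in\{0,1\}^\ell$ and the recorded
cell is $v$. The next lemma is proved in the Appendix.

\medskip

{L e m m a \,2}. {\it For all $x,x'\in\{0,1\}$ and $v,v'\in{\cal V}$,}
$$
\sum_{\by}\sqrt{W_\ell(\by,v|x)W_\ell(\by,v'|x')}\le
(\ell+1)^3\exp\left\{-\ell c_{x\oplus x'}(v,v')\right\}.
$$

\medskip

For $a,b\in{\cal S}_T$ define
$$
C_{t,f}(a,b)=c_{f(a_{t-1})\oplus f(b_{t-1})}
\left(v_{t,f}(a),v_{t,f}(b)\right),\qquad
C_\mu(a,b)=\sum_{t=1}^T\sum_{f\in{\cal X}_t}\mu_t(f)C_{t,f}(a,b).
$$
Given the message $a_0$, the joint probability of the output $\by$ and
the final state $a$ is a product over the segments. The factor for the
segment $(t,f)$, of length $\ell$ and with output $\by_{t,f}$, is
$W_\ell(\by_{t,f},v_{t,f}(a)|f(a_{t-1}))$. The value $P_i(\by)$ is the
sum of these products over all $a$ with $a_0=i$. We bound the square
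root of a sum by the sum of square roots and apply Lemma 2 on each
segment. For $i\ne j$ this gives
\begin{equation}\label{rho}
\rho_{ij}\le|{\cal S}_T|^2(L+2)^{3N}
\exp\Big\{-L\min_{a_0\ne b_0}C_\mu(a,b)\Big\}.
\end{equation}

{\bf Choice of $\mu$}. The function $C_\mu(a,b)$ is linear in $\mu$,
and $\mu$ ranges over a product of simplices. By the minimax theorem,
\begin{equation}\label{minimax}
\max_\mu\min_{a_0\ne b_0}C_\mu(a,b)=
\min_\nu\sum_{t=1}^T\max_{f\in{\cal X}_t}\bE_\nu C_{t,f}(a,b),
\end{equation}
where $\nu$ ranges over the distributions on pairs
$(a,b)\in{\cal S}_T^2$ with $a_0\ne b_0$. Since
$C_{t,f}(a,b)=C_{t,f}(b,a)$, we may assume that $\nu$ is symmetric. The
following lemma is the main step.

\medskip

{L e m m a \,3}. {\it For every such symmetric $\nu$ there are rules
$f_t\in{\cal X}_t$ with}
\begin{equation}\label{lem3}
\frac1T\sum_{t=1}^T\bE_\nu C_{t,f_t}(a,b)\ge
\Gamma_M-\delta-\frac{BM}{4T}\,.
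\end{equation}

{P r o o f}. For $t=0,\ldots,T$ introduce the weight of a maximum cut,
$$
\kappa_t=\max_{g:\ {\cal S}_t\to\{0,1\}}\nu\{g(a_t)\ne g(b_t)\}.
$$
A uniformly random partition of the messages into parts of sizes
$\lfloor M/2\rfloor$ and $\lceil M/2\rceil$ separates each pair with
probability $\omega_M$. Also, any function of $a_{t-1}$ is a function
of $a_t$. Hence
\begin{equation}\label{kappa}
1/2\le\omega_M\le\kappa_0\le\kappa_1\le\ldots\le\kappa_T\le1 .
\end{equation}
Let $f_t\in{\cal X}_t$ be a rule attaining $\kappa_{t-1}$. Fix $t$, and
put $\chi=f_t(a_{t-1})\oplus f_t(b_{t-1})$, so that
$\bE_\nu\chi=\kappa_{t-1}$. For $\sigma\in{\cal S}_t$ put
$$
w_0(\sigma)=\nu\{a_t=\sigma,\ \chi=0\},\qquad
w_1(\sigma)=\nu\{a_t=\sigma,\ \chi=1\},
$$
and let
$$
\Delta_t=\sum_{\sigma\in{\cal S}_t}\max\{w_0(\sigma)-w_1(\sigma),0\}.
$$

First we show that the values $\Delta_t$ are small on average. For some
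message $i$, the states $\sigma$ with message $i$ contribute at least
$\Delta_t/M$ to the last sum. Regard $f_t$ as a function on
${\cal S}_t$, and invert it at all states $\sigma$ with message $i$ and
$w_0(\sigma)>w_1(\sigma)$. Since $a_0\ne b_0$, at most one of the
states $a_t,b_t$ is affected. By the symmetry of $\nu$, the weight of
the cut grows by $2\sum[w_0(\sigma)-w_1(\sigma)]$, where the sum is
over the affected states. Therefore
$\kappa_t-\kappa_{t-1}\ge2\Delta_t/M$, and (\ref{kappa}) gives
\begin{equation}\label{Delta}
\sum_{t=1}^T\Delta_t\le M/4\,.
\end{equation}

Next we move the contribution of the uncut pairs to the cut ones.
Choose $\gamma(\sigma)\in[0,1]$ such that
$\gamma(\sigma)w_1(\sigma)=\min\{w_0(\sigma),w_1(\sigma)\}$. For
brevity write
$$
\gamma=\gamma(a_t),\quad\gamma'=\gamma(b_t),\quad
v=v_{t,f_t}(a),\quad v'=v_{t,f_t}(b).
$$
Then
\begin{equation}\label{chigamma}
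\bE_\nu[\chi\gamma]=\bE_\nu[\chi\gamma']=
\sum_\sigma\min\{w_0(\sigma),w_1(\sigma)\}=1-\kappa_{t-1}-\Delta_t\,.
\end{equation}
The cell $v$ is a function of $a_t$, and $d_1(v)\ge0$. Using this and
the symmetry of $\nu$, we have
$$
\bE_\nu[(1-\chi)c_0(v,v')]=\bE_\nu[(1-\chi)d_1(v)]\ge
\bE_\nu[\chi\gamma d_1(v)]=\bE_\nu[\chi\gamma'd_1(v')].
$$
Consequently,
\begin{equation}\label{transfer}
\bE_\nu C_{t,f_t}\ge\frac12\,\bE_\nu\Big[\chi
\big(2c_1(v,v')+\gamma d_1(v)+\gamma'd_1(v')\big)\Big].
\end{equation}

We claim that for all cells $v,v'$ and all $\gamma,\gamma'\in[0,1]$
\begin{equation}\label{edge}
2c_1(v,v')+\gamma d_1(v)+\gamma'd_1(v')\ge
2A+(\gamma+\gamma')(B-\delta).
\end{equation}
Both sides are affine in $(\gamma,\gamma')$, so it suffices to take
$\gamma,\gamma'\in\{0,1\}$. Let $Q,Q'$ attain the minimum in
(\ref{defc}), and let $\alpha=\alpha(Q)$. By (\ref{marg}),
(\ref{defpsi}) and the choice of the cells,
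$$
\begin{aligned}
D(Q)&\ge d(\alpha),& D(Q)+d_1(v)&\ge\psi(\alpha)-\delta,\\
D(Q')&\ge d(1-\alpha),\qquad& D(Q')+d_1(v')&\ge\psi(1-\alpha)-\delta.
\end{aligned}
$$
Adding one inequality from each line and applying (\ref{corners}), we
obtain the four cases of (\ref{edge}).

Now (\ref{chigamma})--(\ref{edge}) give
$$
\bE_\nu C_{t,f_t}\ge A\kappa_{t-1}+B(1-\kappa_{t-1}-\Delta_t)-\delta
\ge\Gamma_M-B\Delta_t-\delta,
$$
where the last step uses $A\ge B$ and $\kappa_{t-1}\ge\omega_M$.
Averaging over $t$ and using (\ref{Delta}) and $B\ge0$, we get
(\ref{lem3}). $\qquad\Box$

\medskip

To finish, choose $\delta$ and $T$ with $\delta+BM/(4T)<\varepsilon/2$,
and let $\mu$ attain the maximum in (\ref{minimax}). By Lemma 3 the
minimum in (\ref{rho}) is at least $T(\Gamma_M-\varepsilon/2)$. As
$n\to\infty$ we have $LT=n-O(1)$, and the factor before the exponential
in (\ref{rho}) grows only polynomially. This proves the proposition and
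the bound (\ref{low}). $\qquad\Box$

\medskip

\begin{center}
{\large\bf \S\,4. Arbitrary transmission method. Proof of the bound
(\ref{up})}
\end{center}

The function $P_{\rm e}(M,n)$ is nondecreasing in $M$, because deleting
the message with the largest error probability does not increase the
average. So it suffices to prove that
$F_M(p,p_1)\le(1+1/M')G_\infty$ and $F_3(p,p_1)\le G_3$.

Fix any transmission method of length $n$, and let $P_{{\rm e},i}$ be
its error probability for message $i$. In this section $t$ is again a
time moment. We construct an auxiliary random process in which every
message $i$ has its own observations $u_{i,t}$, and every unordered
pair $\{i,j\}$ has its own outputs $y^{ij}_t$.

{\bf Auxiliary process}. At moment $t$ compute the symbols
$x_i=\varphi_t(i,u_{i,1},\ldots,u_{i,t-1})$ of all messages. Depending
on the past, assign to the symbols $0$ and $1$ distributions $Q^0$ and
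$Q^1$ with
$$
\alpha(Q^0)+\alpha(Q^1)=1 .
$$
The assignments are specified below. Then do the following.

1) Draw a symbol $y$ that equals $1$ with probability $\alpha(Q^0)$.
For $x=0,1$, draw $u^x$ given $y$ so that $(y\oplus x,u^x)$ has the
distribution $Q^x$. The condition on $Q^0,Q^1$ makes this possible.

2) For $x=0,1$, draw $\xi^x$ from the conditional distribution
$P(\xi\,|\,u=u^x)$.

3) Put $u_{i,t}=u^{x_i}$. Put $y^{ij}_t=y$ if $x_i\ne x_j$, and
$y^{ij}_t=x\oplus\xi^x$ if $x_i=x_j=x$.

Let $Q_t$ be the conditional distribution of
$(y^{ij}_t\oplus x_i,u_{i,t})$ given the whole past of the process. We
call $D(Q_t)$ the {\it cost} of message $i$ in the pair $\{i,j\}$ at
moment $t$. By construction,
\begin{equation}\label{cost}
D(Q_t)=\left\{\begin{array}{ll}
D(Q^{x_i}), & x_i\ne x_j,\\
d_1(\beta(Q^{x_i})), & x_i=x_j.
\end{array}\right.
\end{equation}
Let $J_{ij}$ be the sum of these costs over $t=1,\ldots,n$. The next
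lemma is proved in the Appendix.

\medskip

{L e m m a \,4}. {\it Let $c$ be a number such that, with probability
one, some pair $i\ne j$ satisfies $\max\{J_{ij},J_{ji}\}\le c$. The
pair may depend on the realization. Then
$$
\sum_{i=1}^MP_{{\rm e},i}\ge\frac1{2M^2}\exp\left\{-c-2M\sqrt{Vn}\right\},
$$
where $V$ depends only on $p$ and $p_1$.}

\medskip

{\bf The bound with $G_\infty$}. Let $Q$ attain $\psi(1/2)$ in
(\ref{defpsi}), and take $Q^0=Q^1=Q$ at all moments. Put $H=D(Q)$ and
$H'=d_1(\beta(Q))$. By (\ref{marg}) and (\ref{dual}) we have
$H\ge H'\ge0$ and $H+H'=2G_\infty$.

At each moment, at most a fraction $\omega_M$ of the pairs have
different symbols. Hence in every realization some pair $\{i,j\}$ has
different symbols at no more than $\omega_Mn$ moments. For this pair
(\ref{cost}) and (\ref{plotkin}) give
$$
J_{ij}=J_{ji}\le n\left[\omega_MH+(1-\omega_M)H'\right]
=n\left[G_\infty+\frac{H-H'}{2M'}\right]
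\le n\left(1+\frac1{M'}\right)G_\infty .
$$
By Lemma 4, $F_M(p,p_1)\le(1+1/M')G_\infty$.

{\bf The bound with $G_3$}. Let $M=3$. Now the two costs in a pair will
be different, and we have to balance them. Let $Q$ minimize
$$
\Phi(Q)=d(1-\alpha(Q))+D(Q)+d_1(\beta(Q)).
$$
By (\ref{dual}), $\Phi(Q)=3G_3$. Let $Q'$ be the distribution with
$\alpha(Q')=1-\alpha(Q)$ and with the same conditional distribution of
$u$ given $\xi$ as $P$. Put
$$
H_1=D(Q')=d(1-\alpha(Q)),\qquad H_2=D(Q),\qquad H_3=d_1(\beta(Q)).
$$
By (\ref{marg}) we have $H_3\le H_2$ and $\Phi(Q')\le H_2+2H_1$. Since
$\Phi(Q)\le\Phi(Q')$, it follows that $H_3\le H_1$. Thus
\begin{equation}\label{H}
H_1+H_2+H_3=3G_3,\qquad H_3\le\min\{H_1,H_2\},\qquad H_3\le G_3 .
\end{equation}
The process has two phases, with a random switching moment $\tau$.

P h a s e \,I. At each moment choose a message $l$ such that the other
two messages have the same symbol. If all three symbols coincide, take
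$l=1$. Assign $Q$ to that common symbol and $Q'$ to the opposite one.
By (\ref{cost}) and (\ref{H}), the cost of $i$ in the pair $\{i,j\}$ is
at most $H_1$ if $l=i$, at most $H_2$ if $l=j$, and equal to $H_3$ if
$l$ is the third message.

Let $n_l$ be the number of moments, up to and including $t$, at which
message $l$ was chosen. Let $n_{(1)}\le n_{(2)}\le n_{(3)}$ be these
numbers in increasing order. The quantity
$$
2n_{(2)}+n_{(3)}=t+n_{(2)}-n_{(1)}
$$
starts from $0$, is at least $t$, and grows by at most $2$ in one step.
Phase I ends at the first moment $\tau\le n$ at which this quantity is
at least $n$. From now on $n_1,n_2,n_3$ denote the values at moment
$\tau$. Name the messages $i,j,k$ so that $n_i\le n_j\le n_k$, breaking
ties by their numbers. Then
\begin{equation}\label{tau}
n-\tau\le n_j-n_i,\qquad 2n_j+n_k\le n+1 .
\end{equation}

P h a s e \,II. At each moment $t>\tau$ assign $Q$ to the symbol of
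message $j$ and $Q'$ to the opposite symbol. In the pair $\{i,j\}$ the
cost of $i$ is then at most $H_1$, and the cost of $j$ is at most
$H_2$.

Adding the costs of both phases and using the first inequality in
(\ref{tau}), we get
$$
\begin{gathered}
J_{ij}\le n_iH_1+n_jH_2+n_kH_3+(n_j-n_i)H_1,\\
J_{ji}\le n_jH_1+n_iH_2+n_kH_3+(n_j-n_i)H_2 .
\end{gathered}
$$
The two right-hand sides are equal. By (\ref{H}) and (\ref{tau}), their
common value satisfies
$$
n_j(H_1+H_2+H_3)+(n_k-n_j)H_3\le(2n_j+n_k)G_3\le(n+1)G_3 .
$$
By Lemma 4, $F_3(p,p_1)\le G_3$. This proves (\ref{up}) and completes
the proof of Theorem 2. $\qquad\Box$

\medskip

\begin{center}
{\large\bf \S\,5. Growing number of messages. Proof of Theorem 1 and of
the corollary}
\end{center}

{P r o o f \, o f \, T h e o r e m \,1}. Since $P_{\rm e}(M,n)$ is
nondecreasing in $M$, both $F(p,p_1)$ and $F(R,p,p_1)$, $R>0$, are at
most $F_M(p,p_1)$ for every fixed $M$. Letting $M\to\infty$ in
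(\ref{up}), we see that both are at most $G$.

For the opposite inequality fix $K\ge3$ and $0<\varepsilon<G$. (We have
$G>0$ by (\ref{dual}), since $\psi\ge d$.) As $\Gamma_K\ge G$, the
proposition gives coding functions of some fixed length $m$ for $K$
messages with $\rho_{ij}\le e^{-m(G-\varepsilon)}$. We use them as an
inner code.

Put $n'=\lfloor n/m\rfloor$. Since $1-2/K<1-1/K$, the
Varshamov--Gilbert bound gives a $K$-ary code of length $n'$ with
minimal distance at least $(1-2/K)n'$ and with at least $e^{R_Kn'}$
codewords, where $R_K>0$ depends only on $K$. For $M\le e^{R_Kn'}$
assign distinct codewords to the $M$ messages. Send each letter of the
codeword by the inner code, started afresh.

Given the message, the outputs of different inner blocks are
independent. Hence the coefficients $\rho$ multiply over the blocks,
and
$$
P_{\rm e}(M,n)\le M\exp\left\{-(1-2/K)(G-\varepsilon)mn'\right\}.
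$$
If $\ln M_n=o(n)$, the lower limit of the expression in (\ref{defF}) is
therefore at least $(1-2/K)(G-\varepsilon)$. Likewise,
$F(R,p,p_1)\ge(1-2/K)(G-\varepsilon)-R$ for $0<R<R_K/m$. Since $K$ and
$\varepsilon$ are arbitrary, (\ref{main}) follows. $\qquad\Box$

\medskip

{P r o o f \, o f \, c o r o l l a r y}. Note that $1-r=qq_1+pp_1$.
Apply the Cauchy--Schwarz inequality first to each term of $S(s)$, and
then to their sum. This gives
\begin{equation}\label{Sbounds}
q+p\sqrt s\le S(s)\le\sqrt{q+ps}\,,
\end{equation}
and both inequalities are strict when $0<p_1<1/2$ and $s\ne1$.

By the left inequality, the functions maximized in (\ref{defG}) tend to
$-\infty$ as $s\to0$ and as $s\to\infty$, uniformly in $p_1$. They
vanish at $s=1$. So the maxima are attained on a compact subset of
$(0,\infty)$ that does not depend on $p_1$, and $G$ is continuous in
$p_1\in[0,1/2]$. Its value at $p_1=0$ is $F(p)=F(p,0)$.

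Now let $0<p_1<1/2$. Taking $s=z$ and using the right inequality in
(\ref{Sbounds}), we get $G_\infty>E(p)$ and $G_3>4E(p)/3$. In
particular $G_3>0$, so $G_3$ is attained at some $s\ne1$. The left
inequality then shows that $G_3$ is strictly less than its value $F(p)$
at $p_1=0$. This proves (\ref{strict}). The last assertion follows from
(\ref{main}) and (\ref{strict}), because the no-feedback reliability
function does not exceed $E(p)$. $\qquad\Box$

\newpage

\hfill {\large\sl APPENDIX}

\medskip

{P r o o f \, o f \, l e m m a \,1}. 1) Let $Q_u$ and $P_u$ be the
marginal distributions of $u$, and let $D(\cdot\|\cdot)$ denote the
divergence of two distributions. By the chain rule,
$$
D(Q)+d_1(\beta(Q))=2D(Q_u\|P_u)+
\sum_uQ_u(u)D\big(Q(\cdot|u)\,\|\,P(\cdot|u)\big).
$$
We use the identity
$\max_{\pi}\{\bE_\pi g-D(\pi\|\pi_0)\}=\ln\bE_{\pi_0}e^g$, first for
the conditional distributions and then for $Q_u$. For any real
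$\lambda$ it gives
$$
\max_\alpha\{\lambda\alpha-\psi(\alpha)\}=
2\ln\sum_uP_u(u)\sqrt{\bE_P(e^{\lambda\xi}|u)}=2\ln S(e^\lambda).
$$
The function minimized in (\ref{defpsi}) is convex and continuous in
$Q$, and the constraint is linear. Hence $\psi$ is convex and lower
semicontinuous, and so
$$
\psi(\alpha)=\sup_\lambda\left\{\lambda\alpha-2\ln S(e^\lambda)\right\}.
$$
For $\alpha=1/2$ this is the first formula in (\ref{dual}).

The function $\lambda\alpha-2\ln S(e^\lambda)+d(1-\alpha)$ is
continuous, concave in $\lambda$, and convex in $\alpha\in[0,1]$. So
the minimum over $\alpha$ and the supremum over $\lambda$ may be
interchanged. Since
$$
\min_\alpha\{\lambda\alpha+d(1-\alpha)\}=\lambda-\ln(q+pe^\lambda),
$$
we obtain the second formula in (\ref{dual}).

2) We have $d\le\psi\le2d$. The left inequality follows from
(\ref{marg}). For the right one, take in (\ref{defpsi}) the
distribution $Q$ with $Q(u|\xi)=P(u|\xi)$. Then $D(Q)=d(\alpha)$, and
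(\ref{marg}) applies again. Together with (\ref{dual}) this gives
\begin{equation}\label{aux}
G_\infty\le d(1/2),\qquad 3G_3\le2G_\infty+d(1/2)\le4G_\infty .
\end{equation}
Clearly $A-B=6(G_3-G)\ge0$. If $G=G_3$, then $A=B=G_3\le G_\infty$. If
$G=G_\infty$, then $A=3G_3-2G_\infty$ and $B=4G_\infty-3G_3$. In both
cases $B\ge0$ and $A\le d(1/2)$, by (\ref{aux}).

The first inequality in (\ref{corners}) now follows from the convexity
of $d$. The second follows from (\ref{dual}), since $2A+B=3G_3$. The
third follows from the convexity of $\psi$, since
$2A+2B=4G\le2\psi(1/2)$. $\qquad\Box$

\medskip

{P r o o f \, o f \, l e m m a \,2}. We use the standard estimate
\cite{CK}: the empirical distribution of $\ell$ independent samples
from $\pi_0$ equals $\pi$ with probability at most
$e^{-\ell D(\pi\|\pi_0)}$.

Let $x=x'$. The cell $v$ is recorded with probability at most
$(\ell+1)e^{-\ell d_1(v)}$, and similarly for $v'$. The required bound
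follows from the Cauchy--Schwarz inequality.

Let $x\ne x'$. Divide the blocks $\by$ into $\ell+1$ groups according
to the fraction $\alpha$ of their symbols that differ from $x$. The
fraction that differs from $x'$ is then $1-\alpha$. Let $w(\alpha,v)$
be the probability that the empirical distribution $Q$ of the pairs
$(\xi,u)$ satisfies $\alpha(Q)=\alpha$ and $\beta(Q)\in v$. By the
Cauchy--Schwarz inequality, one group contributes at most
$\sqrt{w(\alpha,v)w(1-\alpha,v')}$. There are at most $(\ell+1)^2$
empirical distributions with a given $\alpha$. Hence, by (\ref{defc}),
this contribution is at most $(\ell+1)^2e^{-\ell c_1(v,v')}$. Summing
over the groups completes the proof. $\qquad\Box$

\medskip

{P r o o f \, o f \, l e m m a \,4}. Some fixed pair $\{i,j\}$
satisfies $\max\{J_{ij},J_{ji}\}\le c$ with probability at least
$M^{-2}$. Let $\by$ be the output block of this pair. Let $x_{i,t}$ be
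the symbol of message $i$ at moment $t$, and put
$$
\zeta_t=(y^{ij}_t\oplus x_{i,t},\,u_{i,t}),\qquad
\Lambda=\prod_{t=1}^n\frac{P(\zeta_t)}{Q_t(\zeta_t)}\,.
$$
Since $Q_t$ is the conditional distribution of $\zeta_t$ given the
past, successive conditioning for $t=n,\ldots,1$ shows that for any
fixed sequence $(w_1,\ldots,w_n)$
$$
\bE\left[\Lambda;\ \zeta_1=w_1,\ldots,\zeta_n=w_n\right]\le
\prod_{t=1}^nP(w_t).
$$
The block $\by$ is obtained from $\zeta_1,\ldots,\zeta_n$ by the same
function that gives the true output from the pairs $(\xi_t,u_t)$ when
message $i$ is sent. Summing over the sequences that lead to an error,
we get
$$
\bE\left[\Lambda;\ \hat\theta(\by)\ne i\right]\le P_{{\rm e},i}\,.
$$

The variable $-\ln\Lambda-J_{ij}$ is a sum of $n$ martingale
differences. Each of them has second moment at most
$$
V=\max_Q\sum_wQ(w)\ln^2\frac{Q(w)}{P(w)}<\infty .
$$
By Chebyshev's inequality, $\Lambda\ge e^{-J_{ij}-\lambda}$ outside an
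event of probability at most $Vn/\lambda^2$, for any $\lambda>0$.
Therefore
$$
\bP\left\{\hat\theta(\by)\ne i,\ J_{ij}\le c\right\}\le
e^{c+\lambda}P_{{\rm e},i}+Vn/\lambda^2 .
$$
The same inequality holds with $i$ and $j$ interchanged, for the same
block $\by$. The decision $\hat\theta(\by)$ differs from at least one
of $i,j$. Adding the two inequalities, we obtain
$$
M^{-2}\le e^{c+\lambda}\left(P_{{\rm e},i}+P_{{\rm e},j}\right)+
2Vn/\lambda^2 .
$$
The choice $\lambda=2M\sqrt{Vn}$ gives the lemma. $\qquad\Box$

\renewcommand{\refname}{\centerline{\normalfont\large REFERENCES}}
\end{document}
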